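\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Bisecants of R\'edei type blocking sets via partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Csajb\'ok proved a congruence and a rigidity theorem for R\'edei type blocking
sets of $\PG(2,q)$ at points lying on at most one bisecant. We show that all
parts of his theorem can be read off from one partial fraction decomposition.
The proof uses no auxiliary polynomials and no count of multiple roots, and
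non-minimal blocking sets need no separate treatment.

The same formula gives short proofs of two of his applications, on semiovals of
size $q+3$ and on the odd-secants of $(q+2)$-sets. In the second case the result
is slightly stronger: for $q$ odd, a $(q+2)$-set has at least
$\min\{2q-2,\,8(q+2)/5\}$ odd-secants.
\end{abstract}

\section{Introduction}

Let $q$ be a power of the prime $p$. A set $\cB$ of points of $\PG(2,q)$ is a
\emph{blocking set} if no line is disjoint from it, and it is \emph{minimal} if
no proper subset has this property. A line with exactly $k$ points in a given set
is a \emph{$k$-secant} of that set. For $k=1,2,3$ we speak of \emph{tangents},
\emph{bisecants} and \emph{trisecants}, and for $k$ odd of \emph{odd-secants}.
A blocking set $\cB$ is of \emph{R\'edei type}, with \emph{R\'edei line} $\ell$,
if $|\cB\setminus\ell|=q$ and $|\cB\cap\ell|\leq q$. We write
$\PG(2,q)=\AG(2,q)\cup\ell_\infty$. The point of $\ell_\infty$ on the lines of
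slope $m$ is $(m)$, and the one on the vertical lines is $(\infty)$.

By a theorem of Sz\H{o}nyi \cite{Sz}, a minimal blocking set with fewer than
$3(q+1)/2$ points has no bisecants. Csajb\'ok \cite[Theorems 2.3 and 2.4]{Cs}
studied R\'edei type blocking sets of any size at a point $R\notin\ell$ lying on
at most one bisecant. He showed that $|\cB\cap\ell|$ modulo $p$ decides whether
this bisecant exists. He also gave conditions under which two such points have
the same intersection numbers in every direction. These results, collected in
Theorem \ref{main} below, are the main theorem of \cite{Cs}.

The proofs known to us have two stages. First a polynomial attached to $R$ is
interpolated, which gives the congruences. Then a further argument deals with
the intersection numbers. In \cite{Cs} the interpolating polynomial is
differentiated and two auxiliary polynomials are introduced, while non-minimal
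sets and the case $|\cB\cap\ell|=q$ are handled separately. A much shorter second
stage appears in \cite[Lemma 3.5]{Cs26}, where it is taken from lecture notes of
Csajb\'ok that we have not seen. There the polynomials of two points are
subtracted, and the roots of the difference are counted with multiplicity. That
lemma is a case of part 2(c) of Theorem \ref{main}. Its method extends to all of
part 2, but it does not give the congruences.

We show that the second stage can be dropped. After division by $Y^q-Y$, the
interpolation formula becomes a partial fraction decomposition. One side displays
the intersection numbers at $R$, and the other side displays the bisecants.
Evaluating at infinity gives the congruences, and evaluating at a zero locates
the bisecant. For part 2 alone the saving over \cite{Cs26} is modest, since that
argument is already short. The gain is that one explicit formula proves the whole
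theorem. This is done in Section \ref{bis}, which uses no outside results.

Having a formula saves much more in the applications. A \emph{semioval} is a set
with exactly one tangent at each of its points. In Section \ref{semi} we obtain
the theorem of \cite{Cs} on semiovals of size $q+3$ from the fact that a cubic
has at most three roots.

Balister, Bollob\'as, F\"uredi and Thompson \cite{BBFT} conjectured that a
$(q+2)$-set of $\PG(2,q)$, $q$ odd, has at least $2q-2$ odd-secants, and they
confirmed this for $q\leq13$. The bound $(8q+12)/5$ for $q>13$ is
\cite[Theorem 6.17]{Cs}. Later Ball and Csajb\'ok \cite{BC} proved $2q-c$, with
an unspecified constant $c$, by a longer argument with algebraic curves.
In Section \ref{odd} a quadratic equation leads to the bound
$\min\{2q-2,\,8(q+2)/5\}$, which contains both of the explicit results above.

\section{Bisecants and partial fractions}
\label{bis}

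In this section $\cB$ is a blocking set of R\'edei type in $\PG(2,q)$ with
R\'edei line $\ell$, and we put $N=|\cB\cap\ell|$ and $\cU=\cB\setminus\ell$.
Since $N\leq q$, we can choose coordinates with $\ell=\ell_\infty$ and
$(\infty)\notin\cB$. Let
\[
\sigma(Y)=\sum_{m\in\GF(q),\ (m)\notin\cB}\frac1{Y-m}.
\]

\begin{lemma}
\label{pf}
Let $R\in\cU$. Denote by $k_m$ the number of points of $\cU$ on the line through
$R$ with slope $m$, and by $\cT$ the set of slopes of the bisecants of $\cB$
through $R$. Then
\begin{equation}
\label{general}
\prod_{m\in\GF(q)}(Y-m)^{k_m-2}=\sum_{t\in\cT}\frac{c_t}{Y-t}-\sigma(Y),
\end{equation}
where the $c_t$ are non-zero elements of $\GF(q)$ with sum $1-N$.
\end{lemma}

\begin{proof}
The $q$ affine lines through a point of $\ell\setminus\cB$ are blocked by the $q$
points of $\cU$, so they are all tangents. Translate $R$ to the origin and let
$(a_i,b_i)$, $1\leq i\leq q-1$, be the other points of $\cU$. Then the $a_i$ run
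through $\GF(q)^*$, and so do the $a_im-b_i$ when $(m)\notin\cB$. Hence
\[
f_R(Y):=\prod_{i=1}^{q-1}\Bigl(Y-\frac{b_i}{a_i}\Bigr)
       =\prod_{m\in\GF(q)}(Y-m)^{k_m-1}
\]
satisfies $f_R(m)=\prod(a_im-b_i)/\prod a_i=1$ for $(m)\notin\cB$. For
$(m)\in\cB$ we have $f_R(m)\neq0$ exactly when $k_m=1$, that is, when $m\in\cT$.

The left side of \eqref{general} is $f_R(Y)/(Y^q-Y)$. The denominator has
derivative $-1$, so the partial fraction decomposition is
$-\sum_m f_R(m)/(Y-m)$. This is \eqref{general}, with $c_t=-f_R(t)$. Multiplying
by $Y$ and evaluating at $Y=\infty$ gives $1=\sum c_t-(q-N)$.
\end{proof}

\begin{remark}
Up to sign, $f_R$ is the polynomial of \cite[Lemma 2.1]{Cs}, where its values are
found in the same way. It also occurs in Ball's work \cite[Section 4]{Ball}.
What we add is the passage to $f_R/(Y^q-Y)$.
\end{remark}

\begin{theorem}[Csajb\'ok {\cite[Theorems 2.3 and 2.4]{Cs}}]
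\label{main}
Let $R,R'\in\cB\setminus\ell$.
\begin{enumerate}
\item If $R$ lies on no bisecant of $\cB$, then $N\equiv1\pmod p$ and $\cB$ is
minimal. If $R$ lies on exactly one, then $N\not\equiv1\pmod p$.
\item We have $|RM\cap\cB|=|R'M\cap\cB|$ for all $M\in\ell$ in each of the
following cases.
\begin{enumerate}
\item Neither $R$ nor $R'$ lies on a bisecant.
\item Each of $R$, $R'$ lies on exactly one bisecant, and these bisecants meet
on $\ell$.
\item Each of $R$, $R'$ lies on exactly one bisecant, and for some $T\in\ell$
both $RT$ and $R'T$ contain at least four points of $\cB$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
In Lemma \ref{pf}, $1-N$ is an empty sum if there is no bisecant through $R$, and
a single non-zero term if there is one. This proves the congruences, and
\eqref{general} becomes
\begin{equation}
\label{key}
\prod_{m\in\GF(q)}(Y-m)^{k_m-2}=\frac{1-N}{Y-t}-\sigma(Y).
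\end{equation}
Here $t$ is the slope of the bisecant. If there is none, then the term containing
$t$ is zero.

The left side determines every $k_m$, and the right side depends on $R$ only
through $t$. This proves (a) and (b). In case (c) we have $T=(m)\in\cB$ and
$k_m\geq3$, so putting $Y=m$ gives $(1-N)/(m-t)=\sigma(m)$. As $1-N\neq0$ in
$\GF(q)$, this equation determines $t$. It holds for $R'$ too, so we are in
case (b).

It remains to prove minimality when $R$ lies on no bisecant. The points of $\cU$
lie on vertical tangents. If $M\in\cB\cap\ell$, then $RM$ contains at least two
points of $\cU$, so another affine line through $M$ misses $\cU$ and is a tangent
at $M$.
\end{proof}

\section{Semiovals of size $q+3$}
\label{semi}

We first translate \eqref{key} to sets with a long secant. The point $O$ below
is Blokhuis' nucleus \cite[Proposition 2]{Bl}, and the blocking set is the one
used in \cite[Lemma 4.8]{Cs}. We include the short proof.

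\begin{proposition}
\label{nucleus}
Let $\cS$ be a set of $q-1+a$ points, $3\leq a\leq q$. Suppose that
$\ell=\ell_\infty$ is an $a$-secant of $\cS$ and that each point of $\cS\cap\ell$
lies on exactly one tangent. Then these tangents pass through an affine point
$O\notin\cS$. Moreover, with $\cU=(\cS\setminus\ell)\cup\{O\}$, the set
$\cB=\cU\cup(\ell\setminus\cS)$ is a blocking set of R\'edei type with R\'edei
line $\ell$.
\end{proposition}

\begin{proof}
Let $O$ be the negative of the vector sum of the $q-1$ points of
$\cS\setminus\ell$. For $M\in\cS\cap\ell$ take a non-zero linear form $\lambda$
that is constant on each affine line through $M$. On $\cS\setminus\ell$ it takes
every value once, except for its value on the tangent at $M$. The elements of
$\GF(q)$ sum to zero, so the missing value is $\lambda(O)$. Thus $O$ is on the
tangent, and $\cU$ meets every affine line through $M$. All remaining lines meet
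$\ell\setminus\cS$.
\end{proof}

\begin{lemma}
\label{polar}
In Proposition \ref{nucleus} assume that $(\infty)\in\cS$, and let
$V(Y)=\prod(Y-m)$, taken over the $m\in\GF(q)$ with $(m)\in\cS$. Let
$R\in\cS\setminus\ell$ lie on exactly one tangent to $\cS$, of slope $t$. Denote
by $s$ the slope of $RO$, and by $j_m$ the number of points of $\cS$ on the line
through $R$ with slope $m$. Then
\begin{equation}
\label{polareq}
(Y-s)\prod_{j_m\geq3}(Y-m)^{j_m-2}=aV(Y)-(Y-t)V'(Y).
\end{equation}
Furthermore, $s=t$ if and only if $p\mid a$.
\end{lemma}

\begin{proof}
A line joining $R$ to a point of $\cS\cap\ell$ contains no other point of $\cU$.
So $s$, $t$ and the slopes with $j_m\geq3$ all belong to points of
$\ell\setminus\cS$. The bisecants of $\cB$ through $R$ are the tangents to $\cS$
at $R$ that miss $O$. There is none if $s=t$, and one otherwise. Since
$1-N\equiv a\pmod p$, the last assertion is part 1 of Theorem \ref{main}.

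For $(m)\in\cS$ we have $k_m=1$. For $(m)\notin\cS$ we have $k_m=j_m$, except
that $k_s=j_s+1$. Also $\sigma=V'/V$. Now multiply \eqref{key} by $(Y-t)V(Y)$.
\end{proof}

To name the exceptional examples we use the following result.

\begin{theorem}[Blokhuis \cite{Bl}]
\label{blok}
Suppose that a semioval of $\PG(2,q)$ has $q-1+a$ points, $a>2$, and that all its
line intersections have size $0$, $1$, $2$ or $a$. Then it is one of the
following.
\begin{enumerate}
\item The set of $2q-2$ points obtained from two lines by deleting their common
point and one more point of each.
\item For $q$ odd, a projective image of the set of $3(q-1)/2$ points $(0:1:x)$,
$(x:0:1)$, $(1:x:0)$, where $-x$ is a non-square.
\end{enumerate}
\end{theorem}

\begin{theorem}[Csajb\'ok {\cite[Theorem 4.13]{Cs}}]
Let $\cS$ be a semioval of $\PG(2,q)$ with $q+3$ points. Either $p=3$ and no line
contains four points of $\cS$, or $\cS$ is the first set of Theorem \ref{blok}
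with $q=5$, or it is the second set with $q=9$.
\end{theorem}

\begin{proof}
Counting on the lines through a point of $\cS$ shows that it lies on two
trisecants or on one $4$-secant, and otherwise only on bisecants and its tangent.
If there is no $4$-secant, then there are $2(q+3)/3$ trisecants, so $p=3$.

Let $\ell$ be a $4$-secant. The tangent at a point of $\cS\setminus\ell$ meets
$\ell$ outside $\cS$, so $q\geq4$ and Lemma \ref{polar} applies with $a=4$.
If $p=2$, then all $q+3$ tangents pass through $O$, which is impossible. So $p$
is odd, and every point of $\cS\setminus\ell$ lies on exactly one bisecant of
$\cB$.

Suppose that a line $r\neq\ell$ misses $O$ and contains three points
$R_1,R_2,R_3$ of $\cS$. These are affine, and $r$ has at least four points in
$\cB$. By part 2(c) of Theorem \ref{main}, the three points have the same $t$, so
they give the same cubic in \eqref{polareq}. But this cubic has four distinct
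roots, namely the slopes of $r$, $R_1O$, $R_2O$ and $R_3O$, a contradiction.

Hence no point of $\cS$ lies on two trisecants, so there are no trisecants and
Theorem \ref{blok} applies. Comparing sizes gives $q=5$ or $q=9$.
\end{proof}

\section{Odd-secants of $(q+2)$-sets in $\PG(2,q)$, $q$ odd}
\label{odd}

Let $\cS$ be a set of $q+2$ points of $\PG(2,q)$, $q$ odd. For $P\in\cS$ let
$\tau(P)$ be the number of tangents at $P$. The $q+1$ lines through $P$ share the
other $q+1$ points of $\cS$, so
\begin{equation}
\label{tau}
\tau(P)=\sum_{r\ni P,\ |r\cap\cS|\geq3}(|r\cap\cS|-2).
\end{equation}
Call $P$ \emph{light} if $\tau(P)=1$ and \emph{heavy} if $\tau(P)\geq2$. A light
point lies on one tangent, one trisecant and $q-1$ bisecants. As in \cite{Cs},
points with $\tau(P)=0$ are dealt with by two classical results.

\begin{theorem}[Bichara and Korchm\'aros {\cite[Theorem 1]{BK}}]
\label{bk}
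At most two points of $\cS$ lie on bisecants only.
\end{theorem}

\begin{theorem}[Jamison \cite{J}, Brouwer and Schrijver \cite{BS}, in dual form]
\label{jam}
If the union of a set of lines of $\PG(2,q)$ misses exactly one point, then the
set has at least $2q-1$ lines.
\end{theorem}

The next lemma takes the place of Lemmas 6.9, 6.14 and 6.15, Theorem 6.12 and
Corollary 6.13 of \cite{Cs}. The sign argument for $p=3$ is a form of Segre's
lemma of tangents, which is also used in \cite{Cs} and \cite{BC}.

\begin{lemma}
\label{three}
If a trisecant $\ell$ contains three light points, then at most two other
trisecants contain two or more light points.
\end{lemma}

\begin{proof}
Choose coordinates with $\cS\cap\ell=\{(\infty),(1),(-1)\}$ and apply Lemma
\ref{polar} with $a=3$ and $V=Y^2-1$. If $R\notin\ell$ is light and its trisecant
has slope $m$, then
\[
(Y-s)(Y-m)=Y^2+2tY-3.
\]

Let $p\neq3$. Then $sm=-3\neq0$, so $m$ determines $s$. Two light points on the
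same trisecant are therefore collinear with $O$, and then $s=m$ and $m^2=-3$.
At most two lines through $O$ have such a slope.

Let $p=3$. Suppose that $R=(x_0,y_0)$ and $R'=(x_1,y_1)$ are light points on
different trisecants. By Lemma \ref{polar} their tangents pass through $O$, so
they lie on no bisecant of $\cB$, and $f_R=f_{R'}$ by \eqref{key}. The line $RR'$
is a bisecant of $\cS$ missing $O$. Write it as $y=\mu x+c$. The first coordinates
of the points of $\cU$ run through $\GF(q)$, and the product of the elements of
$\GF(q)^*$ is $-1$. Taking products over $(x,y)\in\cU\setminus\{R,R'\}$, we find
that the value of $f_R(Y)/(Y-\mu)$ at $\mu$ is
\[
\prod\frac{\mu x+c-y}{x-x_0}=(x_0-x_1)\prod(\mu x+c-y)\neq0.
\]
Interchanging $R$ and $R'$ changes the sign, which contradicts $f_R=f_{R'}$.
So at most one trisecant other than $\ell$ contains a light point.
\end{proof}

The final count is a condensed form of the weight argument of \cite{Cs}.

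\begin{theorem}
A set of $q+2$ points of $\PG(2,q)$, $q$ odd, has at least
$\min\{2q-2,\,8(q+2)/5\}$ odd-secants.
\end{theorem}

\begin{proof}
Let $\delta$ be the number of odd-secants of $\cS$. If some point has
$\tau(P)=0$, we follow Blokhuis and Mazzocca \cite{BM}. Since $|\cS|$ is odd, the
odd-secants cover all points of the plane except the points of $\cS$ with
$\tau(P)=0$. By Theorem \ref{bk} there are one or two of these. After adding at
most one line, exactly one point stays uncovered, so $\delta\geq2q-2$ by Theorem
\ref{jam}.

Otherwise $\cS$ has $u$ light and $h$ heavy points, with $u+h=q+2$. Let $H\geq2h$
be the number of tangents at heavy points, and let $n_i$ be the number of
trisecants with exactly $i$ light points. Then
\[
u=n_1+2n_2+3n_3,\qquad \delta\geq u+H+n_1+n_2+n_3.
\]
If $n_3>0$, then $n_2+n_3\leq3$ by Lemma \ref{three}, and
\[
\delta\geq2u+2h-(n_2+2n_3)\geq2(q+2)-6=2q-2.
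\]
If $n_3=0$, then every trisecant contains a heavy point. By \eqref{tau} a point
$P$ lies on at most $\tau(P)$ trisecants, so $H\geq n_1+n_2\geq u/2$. Hence
\[
\delta\geq\frac{3u}2+H\geq\frac{3u}2+\frac15\cdot\frac u2+\frac45\cdot2h
=\frac85(q+2).\qedhere
\]
\end{proof}

\begin{remark}
The minimum equals $2q-2$ for $q\leq13$, and it exceeds $(8q+12)/5$ for $q>13$.
The proof also shows that the conjecture of \cite{BBFT} holds, for every odd $q$,
whenever some trisecant has three light points. It does not settle the conjecture
in general.
\end{remark}

\end{document}
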